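\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill $\Box $\medskip}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bT}{\overline{T}}

\begin{document}

\title{A short proof of Rousseau's theorems on complements of plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rousseau proved that the complement of a very generic plane curve is hyperbolically embedded when the curve is irreducible of degree at least $14$, and when it has two components whose degrees lie in an explicit range. We give one short proof of both theorems. A linear transformation of rank one replaces the construction of generating vector fields on jet spaces, and one exact sequence on the plane replaces the intersection theory on the Demailly--Semple tower. Apart from textbook material, we quote only the theorem of McQuillan and El Goul on entire curves tangent to foliations, which the original proof also quotes.
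\end{abstract}

\section{Introduction}

An open subset of $\PP^{n}$ is hyperbolically embedded if its Kobayashi pseudodistance dominates a positive multiple of the Fubini--Study distance. Such a set is in particular hyperbolic (see \cite{Ko98}). The following question goes back to Kobayashi \cite{Ko70}.

\begin{conjecture}
\label{c1}A generic hypersurface of degree at least $2n+1$ in $\PP^{n}$ has hyperbolic complement.
\end{conjecture}

We consider $n=2$. Curves with three or more components carry enough logarithmic $1$-forms to be treated by special methods (see \cite{DSW}, \cite{DL07}). For irreducible curves, Siu and Yeung \cite{SY} settled the case of very large degree. The bound was then lowered to $21$ by Demailly and El Goul \cite{DEG}, to $15$ by El Goul \cite{EG}, and to $14$ by Rousseau \cite{Rou}, whose theorem is the first of the two that we reprove.

\begin{theorem}
\label{t1}If $C\subset \PP^{2}$ is a very generic curve of degree $d\geq 14$, then $\PP^{2}\setminus C$ is hyperbolic and hyperbolically embedded in $\PP^{2}$.
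\end{theorem}

The same argument gives his theorem on curves with two components.

\begin{theorem}
\label{t2}If $C_{1},C_{2}\subset \PP^{2}$ form a very generic pair of curves of degrees $d_{1}\leq d_{2}$, then $\PP^{2}\setminus (C_{1}\cup C_{2})$ is hyperbolic and hyperbolically embedded in $\PP^{2}$ in each of the following cases:
$$d_{1}\geq 4;\qquad d_{1}=3,\ d_{2}\geq 5;\qquad d_{1}=2,\ d_{2}\geq 7;\qquad d_{1}=1,\ d_{2}\geq 10.$$
\end{theorem}

This is the range of \cite{Rou} together with the pairs $(2,7)$ and $(1,10)$. None of these cases is new. With computer calculations, the method of $2$-jets has reached $d\geq 12$ (Hou, Huynh, Merker and Xie \cite{HHMX}) and $d=11$ (Cui, Hou, Liu and Xie \cite{CHLX}). Hou, Wang and Xie \cite{HWX} obtained the range of theorem \ref{t2} by hand and six more pairs by computer. Xie and Zhao \cite{XZ} showed how to pass to Zariski open sets of curves. Most recently, Guo, Hou and Xie \cite{GHX} obtained conjecture \ref{c1} for $n=2$ from their proof of the Green--Griffiths--Lang conjecture for surfaces, a long study of the dynamics of foliations in higher dimension. Our purpose is only to simplify.

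We keep the plan of P\u{a}un \cite{Pa} and Rousseau, which is to bound from both sides the twist $\OO(-t)$ of the minimal second order differential equation of an entire curve. Each bound receives a new and shorter proof.

The upper bound $t\leq 3$ comes from vector fields that move the coefficients of the curve, an idea of Siu \cite{Siu} based on work of Clemens \cite{Cle}, Ein \cite{Ein} and Voisin \cite{Voi}. Rousseau generates the tangent bundle of the jet space, on an open set, by fields of pole order $7$, and he excludes equations of weight at most $5$ by a separate computation with fields of pole order $3$. The works closest to ours are \cite{CHLX} and \cite{HWX}, where pole order $3$ is shown to suffice in every weight. They construct several families of fields and prove independence through representations of $\mathfrak{sl}_{2}$ or a commutator calculation, with a further construction when one component is a line. We use instead the single formula (\ref{slant}). Combining it with a linear transformation of rank one differentiates the equation with respect to its highest derivative, and this contradicts minimality. All weights and all degrees are treated at once. As in Voisin's work, the linear group supplies vector fields without poles. We also use the standard device of letting derivations of $\CC$ stand for deformations of the curve, so that no family of jet differentials has to be chosen.

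The lower bound for $t$ is the inequality of Demailly and El Goul \cite{DEG}, \cite{EG}, which develops a method of Miyaoka. We deduce it from the fact that a quotient of a sheaf with vanishing $H^{2}$ on a surface again has vanishing $H^{2}$. The Demailly--Semple tower, Bogomolov's vanishing theorem and Chen's genus bound \cite{Chen} are not needed. We do rely on the theorem of McQuillan and El Goul (theorem \ref{tmq}), exactly where \cite{Rou} does.

\section{Logarithmic jets}

Throughout, $C$ has components $C_{i}=\{F_{i}=0\}$ for $1\leq i\leq r$, where $r=1$ or $2$ and $F_{i}=\sum_{\alpha }a_{i\alpha }x^{\alpha }$ is a form of degree $d_{i}$ in $x=(x_{0},x_{1},x_{2})$. We put $F=\prod F_{i}$ and $d=\sum d_{i}$. We assume that $d\geq 5$ and that \emph{the coefficients $a_{i\alpha }$ are algebraically independent over $\QQ$}. A very generic curve has such equations: it only has to avoid the countably many proper subvarieties of the parameter space that are defined over $\QQ$. The $C_{i}$ are then smooth and transverse.

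We work in the field $K=\CC(x,x',x'')$ of rational functions in nine variables. The \emph{degree} of a homogeneous element is its total degree in these variables. For $g\in \CC(x)$, the chain rule defines $g',g''\in K$. We write
$$W=\det (x,x',x''),$$
and $P(\gamma )=P(\gamma ,\gamma ',\gamma '')$ for $P\in K$ and a curve $\gamma $ in $\CC^{3}$.

For $p\in \CC^{3}\setminus \{0\}$, let $\OO_{p}\subset \CC(x)$ be the local ring at $p$. The rings of local and global logarithmic $2$-jet expressions are
$$A_{p}=\OO_{p}\left[ x',\ x'',\ \frac{F_{i}'}{F_{i}},\ \frac{F_{i}''}{F_{i}}\ (1\leq i\leq r)\right] ,\qquad A=\bigcap_{p\neq 0}A_{p}.$$

By a \emph{Brody curve} we mean a nonconstant holomorphic map $f:\CC\rightarrow \PP^{2}\setminus C$ whose derivative is bounded in the Fubini--Study metric. We always denote by $\gamma :\CC\rightarrow \CC^{3}$ a lift of $f$ with $F(\gamma )=1$. It exists because an entire function without zeros has a $d$-th root.

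For Brody curves, the usual vanishing theorem for jet differentials (\cite{GG}, \cite{De}, \cite{DL01}) reduces to Liouville's theorem.

\begin{lemma}
\label{lvan}Let $f$ be a Brody curve, $s$ an entire function and $q$ a negative integer. Suppose that for every $p\neq 0$ there are a neighbourhood $U_{p}$ of $[p]$ in $\PP^{2}$ and an element $P_{p}\in A_{p}$, homogeneous of degree $q$, with $s=P_{p}(\gamma )$ on $f^{-1}(U_{p})$. Then $s=0$. In particular, $P(\gamma )=0$ for every homogeneous $P\in A$ of negative degree.
\end{lemma}

\begin{proof}
We use the maximum norm on $\CC^{3}$. Fix $\zeta \in \CC$, put $M=1+\log ^{+}|\gamma (\zeta )|$, and choose $j$ with $|\gamma _{j}(\zeta )|=|\gamma (\zeta )|$. The constants below do not depend on $\zeta $.

Since $f'$ is bounded, $g=\gamma /\gamma _{j}$ is holomorphic with $|g|\leq 2$ on a disc of fixed radius around $\zeta $. There the functions $F_{i}(g)$ are bounded, have no zeros, and have product $\gamma _{j}^{-d}$. So the real part of $\log F_{i}(g)$ is bounded above on the disc and is $O(M)$ at the centre. By the Borel--Carath\'{e}odory inequality, the first two derivatives of $\log F_{i}(g)$ at $\zeta $ are $O(M)$. The same follows for $\log \gamma _{j}$ and $\log F_{i}(\gamma )$. With Cauchy's estimates for $g$, this gives at $\zeta $
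$$\frac{|\gamma ^{(k)}|}{|\gamma |}=O(M^{k}),\qquad \frac{F_{i}(\gamma )^{(k)}}{F_{i}(\gamma )}=O(M^{k})\qquad (k=1,2).$$

Cover the unit sphere by finitely many neighbourhoods of points $p$, each lying over $U_{p}$ and so small that the coefficients of $P_{p}$ are bounded on it. Evaluating the appropriate $P_{p}$ on the curve $\gamma /|\gamma (\zeta )|$, we get by homogeneity
$$|s(\zeta )|\leq c\,|\gamma (\zeta )|^{q}\left( 1+\log ^{+}|\gamma (\zeta )|\right) ^{c}$$
for some constant $c$. As $F(\gamma )=1$, the norm $|\gamma |$ is bounded away from zero. Hence $s$ is bounded, and so constant. As $\gamma $ is unbounded, this constant is zero.
\end{proof}

\section{Logarithmic vector fields}

Complete the $a_{i\alpha }$ to a transcendence basis of $\CC$ over $\QQ$. The partial derivatives $\partial /\partial a_{i\alpha }$ extend to derivations $\partial _{i\alpha }$ of the field $\CC$. We let them act on polynomials through their coefficients, and on rational functions by the quotient rule.

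Let $G=(G_{i})$ be a tuple of forms $G_{i}=\sum_{\alpha }G_{i\alpha }y^{\alpha }$ of degrees $d_{i}$ in an auxiliary variable $y=(y_{0},y_{1},y_{2})$. The coefficients $G_{i\alpha }$ may be constants or polynomials in other variables. We set
$$\partial _{G}=\sum_{i,\alpha }G_{i\alpha }\,\partial _{i\alpha }.$$
This is differentiation in the direction of the deformation $F_{i}+\varepsilon G_{i}$. For a complex $3\times 3$ matrix $N$, we write $NF$ for the tuple of forms $dF_{i}(y)\cdot Ny$.

\subsection{Differentiating an equation}

\begin{proposition}
\label{pkey}Let $f$ be a Brody curve and let $P\in A$ be homogeneous of degree at most $-4$. Let $(p,p',p'')$ be the $2$-jet of $\gamma $ at some point, and let $v\in \CC^{3}$ satisfy $dF_{i}(p)\cdot v=0$ for all $i$. Then
$$W\sum_{j=0}^{2}v_{j}\frac{\partial P}{\partial x_{j}''}=0\qquad \text{at }(p,p',p'').$$
\end{proposition}

\begin{proof}
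Suppose that a derivation $V$ of $K$ preserves $\CC[x,x',x'']$ and kills all the $F_{i},F_{i}',F_{i}''$. Then $V$ preserves each of the local rings of expressions defined above, hence also $A$. If moreover $V$ raises degrees by $0$ or by $3$, then $VP$ has negative degree, and $(VP)(\gamma )=0$ by lemma \ref{lvan}. Since
$$\partial _{G}F_{i}^{(k)}=\sum_{\alpha }G_{i\alpha }(x^{\alpha })^{(k)}=\left. \frac{d^{k}}{d\tau ^{k}}\right| _{\tau =0}G_{i}\left( x+\tau x'+\tfrac{1}{2}\tau ^{2}x''\right) \qquad (k=0,1,2),$$
there are two evident kinds of such derivations. The first is
\begin{equation}
L_{N}-\partial _{NF},\qquad \text{where }L_{N}=\sum_{k=0}^{2}\sum_{j=0}^{2}(Nx^{(k)})_{j}\,\frac{\partial }{\partial x_{j}^{(k)}}.  \label{lin}
\end{equation}
It preserves degrees, and both of its terms send $F_{i}^{(k)}$ to $(dF_{i}(x)\cdot Nx)^{(k)}$. The second is
\begin{equation}
\partial _{G},\qquad \text{where }G_{i}(y)=\det (x,x',y)\det (x,u,y)\,H_{i}(y).  \label{slant}
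\end{equation}
Here $u\in \CC^{3}$, and $H_{i}$ is any complex form of degree $d_{i}-2$ (zero if $d_{i}=1$). This derivation raises degrees by $3$. It kills the $F_{i}^{(k)}$ because, at $y=x+\tau x'+\frac{1}{2}\tau ^{2}x''$, the two determinants are divisible by $\tau ^{2}$ and by $\tau $.

Now put $\ell (y)=\det (p,p',y)$ and define $N$ by
$$Ny=\ell (y)\,v.$$
The components of $NF$ are $\ell (y)\,(dF_{i}(y)\cdot v)$. The form $dF_{i}(y)\cdot v$ vanishes at $p$, so it lies in the ideal generated by the linear forms $\det (p,u,y)$. Thus $NF$ is a sum of values at $(p,p',p'')$ of tuples $G$ as in (\ref{slant}). Consequently $\partial _{NF}P=0$ at this jet, and (\ref{lin}) gives $L_{N}P=0$ there. This is the assertion, since $Np=Np'=0$ and $Np''=W(p,p',p'')\,v$.
\end{proof}

\subsection{Algebraic curves}

The same derivations exclude algebraic Brody curves. The statement is contained in the results of Xu \cite{Xu} and Chen \cite{Chen}, and the proof is a version of the deformation argument of Clemens, Xu and Voisin.

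\begin{proposition}
\label{palg}Every Brody curve is Zariski dense in $\PP^{2}$.
\end{proposition}

\begin{proof}
Otherwise it lifts to the normalization of an irreducible affine curve in $\PP^{2}\setminus C$, and this normalization is $\CC$ or $\CC^{\ast }$ by uniformization. In both cases there is a nonconstant morphism $\CC^{\ast }\rightarrow \PP^{2}\setminus C$. It is given by a triple $\varphi $ of coprime forms of degree $n\geq 1$ in $s=(s_{0},s_{1})$, such that each $F_{i}(\varphi )$ is a nonzero constant times a monomial.

Call a triple $\delta $ of binary forms of equal degree \emph{tangent} if $F_{i}(\varphi )$ divides $dF_{i}(\varphi )\cdot \delta $ for all $i$. Both $\varphi $ and $\dot{\varphi}=s_{1}\,\partial \varphi /\partial s_{1}$ are tangent. We claim that
\begin{equation}
\det (\varphi ,\dot{\varphi},\delta )=0\quad \text{if $\delta $ is tangent of degree at most $2n$.}  \label{det}
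\end{equation}
At a point $s\neq 0$, take the covectors $dF_{i}(\varphi )$ for which $F_{i}(\varphi (s))=0$. They are independent at $s$, so constant covectors complete them to a matrix invertible near $s$. In its product with $(\varphi ,\dot{\varphi},\delta )$, the row coming from $dF_{i}(\varphi )$ is divisible by $F_{i}(\varphi )$. Hence $\det (\varphi ,\dot{\varphi},\delta )/F(\varphi )$ is regular on $\CC^{2}\setminus \{0\}$. Its degree is at most $4n-dn<0$, which proves (\ref{det}).

Applying $\partial _{G}$ to the monomial $F_{i}(\varphi )$ gives
$$dF_{i}(\varphi )\cdot \partial _{G}\varphi +G_{i}(\varphi )\equiv 0\pmod{F_{i}(\varphi )}.$$
So the following triples are tangent, of degree at most $2n$:

\begin{enumerate}
\item[(a)] $\partial _{G}\varphi $ for $G_{i}=\det (\varphi ,u,y)H_{i}(y)$, with $u\in \CC^{3}$ and $\deg H_{i}=d_{i}-1$;

\item[(b)] $\partial _{G}\varphi $ for $G_{i}=\lambda _{i}F_{i}$, with $\lambda _{i}\in \CC$;

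\item[(c)] $\partial _{NF}\varphi +N\varphi $ for every matrix $N$.
\end{enumerate}

Fix $s$ such that $p=\varphi (s)$ satisfies $F(p)\neq 0$ and the linear form $\ell =\det (\varphi (s),\dot{\varphi}(s),\cdot )$ is nonzero. Consider the linear function $G\mapsto \ell ((\partial _{G}\varphi )(s))$ on tuples with complex coefficients. By (\ref{det}) and (a), it vanishes when all $G_{i}(p)=0$. By (b) it vanishes on the tuples $(\lambda _{i}F_{i})$, so it vanishes identically. Then (c) gives $\ell (Np)=0$ for all $N$, which is absurd.
\end{proof}

\section{Logarithmic jet differentials}

Let $\bT^{\ast }=\Omega _{\PP^{2}}^{1}(\log C)$, and let $\nu $ be the number of nodes of $C$, so that $\nu =0$ if $r=1$ and $\nu =d_{1}d_{2}$ if $r=2$. The residue sequence gives $c(\bT^{\ast })=(1-h)^{3}/\prod (1-d_{i}h)$, where $h$ is the class of a line. Thus $\overline{c}_{1}=d-3$ and $\overline{c}_{2}=d^{2}-3d+3-\nu $. We put
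$$\Delta =13\overline{c}_{1}^{2}-9\overline{c}_{2}=4d^{2}-51d+90+9\nu .$$

We recall the bundles of invariant $2$-jet differentials (\cite{De}, \cite{DL01}). At a point of $\PP^{2}$ where $x_{l}\neq 0$, choose rational functions $z_{1},z_{2}$ that are local coordinates and include $F_{i}/x_{l}^{d_{i}}$ for each $C_{i}$ through the point. Put $\xi _{j}=z_{j}'/z_{j}$ if $z_{j}$ is one of these equations, and $\xi _{j}=z_{j}'$ otherwise. Then $\xi =(\xi _{1},\xi _{2})$ is a frame of $\bT^{\ast }$ on a Zariski neighbourhood. Set
$$w=\xi _{1}\xi _{2}'-\xi _{2}\xi _{1}',$$
give $\xi _{1},\xi _{2},w$ the \emph{weights} $1,1,3$, and let $E_{m}$ be the part of weight $m$ of the polynomial ring $\OO_{\PP^{2}}[\xi _{1},\xi _{2},w]$. Replacing $\xi $ by another frame $B\xi $ replaces $w$ by $(\det B)w$ plus a cubic form in $\xi $ with regular coefficients. So $E_{m}$ is a vector bundle on $\PP^{2}$, and the degree in $w$ filters it with quotients
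\begin{equation}
S^{m-3j}\bT^{\ast }\otimes \OO(j(d-3)),\qquad 0\leq j\leq m/3.  \label{fil}
\end{equation}
A section of $E_{m}(q)$ near $[p]$ is an element of $A_{p}$, homogeneous of degree $q$. The rational sections of all the $E_{m}$ form the graded polynomial ring $R=\CC(\PP^{2})[\xi _{1},\xi _{2},w]$. In $R$ we use the generators
\begin{equation}
\xi _{1}=(x_{1}/x_{0})',\qquad \xi _{2}=(x_{2}/x_{0})',\qquad w=W/x_{0}^{3}.  \label{gen}
\end{equation}

Equations of first order are excluded by the following theorem of McQuillan \cite{McQ}, in the logarithmic form due to El Goul.

\begin{theorem}
\label{tmq}\emph{(\cite[Theorem 2.4.2]{EG}; see also \cite{DL07}.)} Let $Y$ be a smooth projective surface, $D$ a normal crossing divisor with $K_{Y}+D$ big, and $\mathcal{F}$ a possibly singular holomorphic foliation on $Y$, not necessarily tangent to $D$. No entire curve in $Y\setminus D$ tangent to $\mathcal{F}$ is Zariski dense.
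\end{theorem}

\begin{corollary}
\label{cmq}No nonzero homogeneous polynomial in $\CC(\PP^{2})[\xi _{1},\xi _{2}]$ vanishes identically along a Brody curve $f$.
\end{corollary}

\begin{proof}
By proposition \ref{palg}, $f$ is Zariski dense. If such a polynomial vanished along $f$, the Zariski closure of $(f,[f'])$ in $\PP(T_{\PP^{2}})$ would be a surface, generically finite over $\PP^{2}$. Take a desingularization $Y$, with projection $\pi :Y\rightarrow \PP^{2}$, on which $D=\pi ^{-1}(C)$ has normal crossings. The divisor $K_{Y}+D$ is big, being the sum of $\pi ^{\ast }(K_{\PP^{2}}+C)$ and an effective divisor. A general point of $Y$ is a tangent direction in $\PP^{2}$, and lifting this direction through $\pi $ defines a foliation of $Y$. The lift of $f$ to $Y\setminus D$ is dense and tangent to it, contrary to theorem \ref{tmq}.
\end{proof}

\begin{lemma}
\label{lrr}We have $H^{2}(\PP^{2},E_{m}(-1))=0$ for all $m\geq 0$. For fixed $t$ and $m\rightarrow \infty $,
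\begin{align*}
\chi (E_{m}(-1))&=\frac{\Delta }{648}\,m^{4}+O(m^{3}), \\
\chi (E_{m}(t-1))-\chi (E_{m}(-1))&=\frac{2(d-3)t}{27}\,m^{3}+O(m^{2}).
\end{align*}
\end{lemma}

\begin{proof}
Let $L$ be a line defined over $\QQ$. It meets $C$ in $d$ distinct points, and the tangents to $C$ at these points are not concurrent. Indeed, this is a Zariski open condition on the $F_{i}$, it is defined over $\QQ$, and it holds for products of general linear forms. By the Euler sequence, a section of $T_{\PP^{2}}(-1)|_{L}$ is a vector of $\CC^{3}$. If the section belongs to $\bT(-1)|_{L}$, the vector lies on all these tangents and so is zero. Hence $\bT|_{L}$ is a sum of line bundles of degree at most $0$. The union of such lines is Zariski dense, so $H^{0}(S^{k}\bT\otimes \OO(q))=0$ for all $k\geq 0$ and $q<0$. Serre duality and (\ref{fil}) now give the vanishing of $H^{2}$.

The rest is Demailly's computation \cite{De}. Let $\lambda _{1},\lambda _{2}$ be the Chern roots of $\bT^{\ast }$, and let $\lambda _{3}=(\lambda _{1}+\lambda _{2})/3$. By (\ref{fil}), the Chern roots of $E_{m}$ are the $m^{2}/6+O(m)$ classes $k_{1}\lambda _{1}+k_{2}\lambda _{2}+3j\lambda _{3}$ with $k_{1}+k_{2}+3j=m$. Replacing sums by integrals over a triangle, we find
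$$c_{1}(E_{m})=\frac{m^{3}}{18}\sum_{a}\lambda _{a}+O(m^{2}),\qquad \mathrm{ch}_{2}(E_{m})=\frac{m^{4}}{72}\sum_{a\leq b}\lambda _{a}\lambda _{b}+O(m^{3}).$$
The two sums equal $4(d-3)/3$ and $\Delta /9$, and Riemann--Roch gives both formulas.
\end{proof}

We can now prove the inequality of Demailly and El Goul in the form we need.

\begin{proposition}
\label{pmin}Suppose that $\Delta >0$ and let $f$ be a Brody curve. There are integers $\mu \geq 3$ and $t$, and a section $P\in H^{0}(\PP^{2},E_{\mu }(-t))$, such that
$$\frac{\partial P}{\partial w}(\gamma )\not\equiv 0\qquad \text{and}\qquad \mu \Delta \leq 12(d-3)\,t.$$
\end{proposition}

\begin{proof}
Since $f$ is Zariski dense, each element of $R$ gives a meromorphic function along $\gamma $. Let $Q_{m}$ be the quotient of $E_{m}(-1)$ by the subsheaf of sections that vanish identically along $\gamma $. The local representatives of a global section of $Q_{m}$ glue along $\gamma $ to an entire function, which is zero by lemma \ref{lvan}. Thus $H^{0}(Q_{m})=0$. Also $H^{2}(Q_{m})=0$, because it is a quotient of $H^{2}(E_{m}(-1))$.

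Let $I\subset R$ be the ideal generated by the weighted homogeneous elements that vanish along $\gamma $. It is prime, and it meets $\CC(\PP^{2})[\xi _{1},\xi _{2}]$ only in $0$ by corollary \ref{cmq}. Hence its height is at most one. If $I=0$, then $Q_{m}=E_{m}(-1)$ and $\chi (E_{m}(-1))\leq 0$ for all $m$, contrary to $\Delta >0$. So $I$ is generated by an irreducible weighted homogeneous polynomial $P$. It involves $w$, so its weight $\mu $ is at least $3$. The derivative $\partial P/\partial w$ is nonzero and has smaller weight, so it does not belong to $I$.

Now $P$ is a rational section of $E_{\mu }$. Dividing it by a homogeneous rational function of $x$ with the same divisor, we make it a global section of some $E_{\mu }(-t)$ that vanishes on no curve. It is then a primitive polynomial over each local ring of $\PP^{2}$. By Gauss's lemma the sequence
$$0\longrightarrow E_{m-\mu }(t-1)\overset{P}{\longrightarrow }E_{m}(-1)\longrightarrow Q_{m}\longrightarrow 0$$
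is exact for $m\geq \mu $. Since $\chi (Q_{m})=-h^{1}(Q_{m})\leq 0$, lemma \ref{lrr} gives
$$\chi (E_{m}(-1))-\chi (E_{m-\mu }(-1))\leq \frac{2(d-3)t}{27}\,m^{3}+O(m^{2}).$$
Sum this over the multiples of $\mu $ up to $m$ and compare the coefficients of $m^{4}$. The result is $\Delta /648\leq (d-3)t/(54\mu )$, as required.
\end{proof}

\section{Proof of theorem \ref{t1}}

We show, for $r=1$ and for $r=2$, that $\PP^{2}\setminus C$ is hyperbolically embedded as soon as
\begin{equation}
\Delta -12(d-3)=4d^{2}-63d+126+9\nu >0.  \label{num}
\end{equation}

Suppose that it is not. We first obtain a Brody curve by the standard argument of Brody and Green (\cite{Br}, \cite{Gr}). There are holomorphic maps from the unit disc to $\PP^{2}\setminus C$ whose derivatives at the origin are unbounded. After Brody's reparametrization, a subsequence converges to a nonconstant map $f:\CC\rightarrow \PP^{2}$ with bounded derivative. By Hurwitz's theorem, each $C_{i}$ either contains $f(\CC)$ or is disjoint from it. The nodes of $C$ are finite in number, and $C_{i}$ with the nodes removed is hyperbolic, since its Euler characteristic is $-d_{i}(d-3)<0$. So $f$ avoids $C$ and is a Brody curve.

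Take $P$, $\mu $ and $t$ from proposition \ref{pmin}. By (\ref{num}) we have $t>\mu \geq 3$, so $P$ is an element of $A$ of degree at most $-4$. Since $r\leq 2$, there is a nonzero triple $v(x)$ of forms of equal degree with $dF_{i}(x)\cdot v(x)=0$ for all $i$. By (\ref{gen}), $P$ depends on $x''$ only through $w=W/x_{0}^{3}$. Proposition \ref{pkey} therefore gives
$$W\cdot \det (x,x',v(x))\cdot \frac{\partial P}{\partial w}=0\qquad \text{along }\gamma .$$

But none of the three factors vanishes identically along $\gamma $. For the Wronskian $W$, this is because $f$ is not contained in a line (proposition \ref{palg}). For the second factor, Euler's identity $dF_{1}(x)\cdot x=d_{1}F_{1}$ shows that $v(x)$ is not proportional to $x$. So $\det (x,x',v(x))$ is, up to a power of $x_{0}$, a nonzero linear form in $\xi _{1},\xi _{2}$ over $\CC(\PP^{2})$, and corollary \ref{cmq} applies. For the third factor, it is part of proposition \ref{pmin}. This contradiction proves our claim.

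For an irreducible curve $\nu =0$. The expression in (\ref{num}) equals $28$ at $d=14$ and increases from there on. Theorem \ref{t1} follows.

\section{Proof of theorem \ref{t2}}

It remains to check (\ref{num}) with $d=d_{1}+d_{2}$ and $\nu =d_{1}d_{2}$. For
$$(d_{1},d_{2})=(4,4),\quad (3,5),\quad (2,7),\quad (1,10)$$
the expression takes the values $22$, $13$, $9$ and $7$. It is increasing in each of $d_{1}$ and $d_{2}$ when $d\geq 8$. Hence it is positive in all the cases of theorem \ref{t2}.

\end{document}
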